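\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Lb}{{\boldsymbol{\Lambda}}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Pure point spectrum and inter model sets: a short proof]{A Short Proof that Substitution Delone Sets with Pure Point Spectrum are Inter Model Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J.-Y. Lee proved that pure point dynamical spectrum, algebraic coincidence and the inter model set property are equivalent for primitive substitution Delone multi-colour sets with finite local complexity and legal clusters. We give a short direct proof of the whole theorem, with or without periods. The Meyer property is derived along the way. Overlap coincidence, recognizability, Pisot families and the torus parametrization are not used.
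\end{abstract}

\maketitle

\section{Introduction}

\noindent
Substitution and projection are two basic ways of producing aperiodic order. A substitution builds a point set by repeated inflation. A cut and project scheme selects it from a lattice by means of a window, and when the window has a boundary of measure zero the result has pure point spectrum. It is natural to ask whether, conversely, a substitution point set with pure point spectrum always comes from a window.

For substitutions on lattices this was settled by Lee, Moody and Solomyak \cite{LMS}. The general answer is due to Lee \cite[Th.\,5.3]{Lee}, who introduced algebraic coincidence to link the two properties. Our aim is a simpler proof of that result (see Th.\,\ref{main-theorem}):

\medskip

\noindent
{\bf Theorem.} {\em For a primitive substitution Delone multi-colour set $\Lb$ in $\R^d$ which has finite local complexity and all of whose clusters are legal, these three conditions are equivalent:
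\begin{itemize}
\item[(1)] $\Lb$ has pure point dynamical spectrum;
\item[(2)] $\Lb$ admits an algebraic coincidence;
\item[(3)] $\Lb$ is an inter model multi-colour set.
\end{itemize}}

\medskip

The proof in \cite{Lee} draws on several substantial theorems. For $(1)\Leftrightarrow(2)$ it uses the overlap criterion of \cite{Sol1,LMS}, and the theorem of Lee and Solomyak \cite{LS} that pure point spectrum forces the Meyer property. The latter rests on generalizations of Pisot's theorem and of Garsia's lemma. For $(2)\Rightarrow(3)$ it constructs an auxiliary fixed point in the hull and compares two group topologies by means of recognizability \cite{Sol2,Sol3}. It then applies the continuity of eigenfunctions \cite{Sol3} and the torus parametrization of \cite{BLM,LM}.

For non-periodic substitutions there is another route from pure point spectrum to model sets, through proximality and the maximal equicontinuous factor \cite{BK,ABKL}. It too starts from the Meyer property and the continuity of eigenfunctions. Under further hypotheses on the expansion, concrete internal spaces are found in \cite{LAL,Lee2}.

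None of these results is used here. From the theory of substitutions we take only the background facts in Th.\,\ref{background}: the set $\Lb$ can be represented by a tiling, and its hull is minimal and uniquely ergodic. Three observations replace the rest. Write $Q$ for the expansion and $\Xi$ for the set of vectors between points of equal colour.

First, the invariant measure is preserved by the substitution, and is ergodic for it. This takes the place of all frequency and volume estimates. Ergodicity of the substitution is also exploited in \cite{BK}, there on the maximal equicontinuous factor.

Second, pure point spectrum makes the translations by $Q^n\Xi$ uniformly close to the identity for large $n$. A very short non-zero sum of four vectors of $\Xi$ is then impossible, since its images under $Q$ would have to cross a fixed annulus on which translations are far from the identity. This is the Meyer property.

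Third, under algebraic coincidence each colour class has dense interior in the topology defined by the sets $Q^n\Xi$. A point missing from the interior of a window would then produce two distinct overlapping tiles in the tiling.

Other ingredients are known, and we include their proofs. The estimate for eigenvalues in Lemma~\ref{rigidity} is Solomyak's \cite{Sol1,Sol3}, after Host \cite{Host}. The reduction to finitely many translations in Prop.\,\ref{pp-to-ac}, the topology of Sec.\,\ref{sec-model} and the compactness argument of Sec.\,\ref{sec-converse} are adapted from \cite{Lee}.

Sec.\,\ref{sec-prelim} fixes the terminology. We prove $(1)\Leftrightarrow(2)$ in Sec.\,\ref{sec-spectrum}, $(2)\Rightarrow(3)$ in Sec.\,\ref{sec-model} and $(3)\Rightarrow(2)$ in Sec.\,\ref{sec-converse}. These three sections are independent of one another.

\section{Preliminaries} \label{sec-prelim}

\subsection{Delone multi-colour sets}

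We write $B_R(y)$ for the open ball of radius $R$ about $y\in\R^d$, and $B_R=B_R(0)$. A {\em Delone multi-colour set} is a family $\Lb=(\Lam_i)_{i\le m}$ of subsets of $\R^d$ such that each $\Lam_i$, and also their union, is uniformly discrete and relatively dense. A {\em cluster} is a family of finite sets $P_i\subset\Lam_i$. {\em Finite local complexity} (FLC) means that, up to translation, there are finitely many clusters of diameter below any given bound. Put
\[
\Xi=\bigcup_{i\le m}(\Lam_i-\Lam_i).
\]
This set is countable, symmetric and relatively dense, and it contains $0$. Under FLC its bounded subsets are finite.

A {\em cut and project scheme} (CPS) consists of a locally compact Abelian group $H$, a subgroup $L\subset\R^d$ and a homomorphism $\psi:L\to H$ with dense image, such that $\widetilde L=\{(x,\psi(x)):x\in L\}$ is discrete and cocompact in $\R^d\times H$. For $W\subset H$ let $\Lam(W)=\psi^{-1}(W)$.

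\begin{defi}
A set $\Gamma\subset\R^d$ is an {\em inter model set} for a CPS if
\[
s+\Lam(W^\circ)\subset\Gamma\subset s+\Lam(W)
\]
for some $s\in\R^d$ and some compact $W\subset H$ with $W=\overline{W^\circ}\ne\emptyset$. If all the $\Lam_i$ are inter model sets for one CPS, then $\Lb$ is an {\em inter model multi-colour set}.
\end{defi}

\subsection{Substitutions}

Let $Q$ be a linear map of $\R^d$ whose eigenvalues all have modulus greater than $1$. We call $\Lb$ a {\em substitution Delone multi-colour set} if there are finite sets $\Dk_{ij}\subset\R^d$ such that each $\Lam_i$ is the disjoint union of the sets $Q\Lam_j+u$ with $j\le m$ and $u\in\Dk_{ij}$. Iteration gives
\begin{equation} \label{eq-sub}
\Lam_i=\bigcup_{j\le m}(Q^n\Lam_j+\Dk^n_{ij}),\qquad n\ge1,
\end{equation}
where $\Dk^1_{ij}=\Dk_{ij}$ and $\Dk^{n+l}_{ij}=\bigcup_k(\Dk^n_{ik}+Q^n\Dk^l_{kj})$. The substitution is {\em primitive} if all the $\Dk^n_{ij}$ are non-empty for large $n$. A cluster is {\em legal} if a translate of it lies in $(\Dk^n_{ij})_{i\le m}$ for some $j$ and $n$. By primitivity, the same then holds for every $j$ and all large $n$.

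{\em From now on $\Lb$ is a primitive substitution Delone multi-colour set with FLC, all of whose clusters are legal.} Note that $Q\Xi\subset\Xi$ by \eqref{eq-sub}.

\begin{defi}[\cite{Lee}]
$\Lb$ admits an {\em algebraic coincidence} if $\xi+Q^M\Xi\subset\Lam_i$ for some $M\ge1$, $i\le m$ and $\xi\in\Lam_i$.
\end{defi}

Taking differences in this inclusion, we obtain
\begin{equation} \label{eq-sum}
Q^M(\Xi+\Xi)\subset\Xi .
\end{equation}

\subsection{Tilings and the dynamical hull}

The {\em hull} $X$ is the closure of the set of translates of $\Lb$ in the local topology. In this topology two sets are close if they agree on a large ball about $0$ after a small translation. We quote the following facts from \cite{LMS}; part (a) builds on \cite{LW}, and is also stated in \cite[Sec.\,2]{LS}.

\begin{theorem} \label{background}
{\rm (a)} There are non-empty compact sets $A_i=\overline{A_i^\circ}\subset\R^d$ with $QA_j=\bigcup_i(\Dk_{ij}+A_i)$, such that the sets $x+A_i$, for $i\le m$ and $x\in\Lam_i$, cover $\R^d$ and have pairwise disjoint interiors.

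{\rm (b)} $X$ is a compact metrizable space, on which the translation action is minimal and has a unique invariant Borel probability measure $\mu$.
\end{theorem}

The {\em tile} $x+T_i$ is the set $x+A_i$ labelled with the colour $i$, and a {\em patch} is a finite subset of a tiling. We identify $\Lb$ with the tiling $\Tk=\{x+T_i:x\in\Lam_i,\ i\le m\}$, and regard the elements of $X$ as tilings in the same way. Every patch of a tiling $\Sk\in X$ is a translate of a patch of $\Tk$. In particular, tiles of $\Sk$ of equal colour differ by a vector of $\Xi$. For a patch $P\subset\Tk$ and a non-empty open set $O\subset\R^d$, the {\em cylinder}
\[
X(P,O)=\{\Sk\in X: P-t\subset\Sk\ \text{for some}\ t\in O\}
\]
is open and non-empty. By minimality it has positive measure.

The rule $\om(x+T_j)=\{Qx+u+T_i:u\in\Dk_{ij},\ i\le m\}$ defines a continuous map $\om:X\to X$ with
\[
\om\Tk=\Tk,\qquad \om(\Sk-t)=\om\Sk-Qt .
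\]
Let $[\Sk]$ denote the set of tiles of $\Sk$ that contain the origin.

\begin{lemma} \label{local}
{\rm (a)} If $\Sk,\Sk'\in X$ and $[\Sk]\subset\Sk'$, then $[\om^n\Sk]=[\om^n\Sk']$ for all $n\ge0$.

{\rm (b)} Let $g\in C(X)$ and let $T$ be a tile with $0\in T^\circ$. Then $g(\om^n\Sk)-g(\om^n\Sk')\to0$ uniformly over all $\Sk,\Sk'\in X$ that contain $T$.
\end{lemma}

\noindent{\sc Proof.}
(a) The tiles of $[\Sk]$ cover a neighbourhood of $0$, so $[\Sk']=[\Sk]$. Moreover, every tile of $[\om^n\Sk]$ is a descendant of a tile of $[\Sk]$.

(b) Both tilings contain the patch $\om^nT$, which covers any given ball once $n$ is large, and $g$ is uniformly continuous. \qed

\medskip

The operators $U_xf(\Sk)=f(\Sk-x)$ form a strongly continuous unitary representation of $\R^d$ on $L^2(X,\mu)$. We say that $\Lb$ has {\em pure point dynamical spectrum} if all its spectral measures are pure point. Equivalently, the eigenfunctions span a dense subspace. Being the only invariant measure, $\mu$ is ergodic. Hence invariant functions are constant and eigenfunctions have constant modulus.

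\section{Algebraic coincidence and pure point spectrum} \label{sec-spectrum}

\noindent
For $f\in L^2(X,\mu)$ the function $x\mapsto\|U_xf-f\|$ is even and subadditive. Set
\[
\e_n(f)=\sup_{z\in\Xi}\|U_{Q^nz}f-f\| .
\]
These seminorms are non-increasing in $n$ and bounded by $2\|f\|$. So the functions $f$ with $\e_n(f)\to0$ form a closed subspace. We shall see that (1) and (2) both amount to this subspace being all of $L^2(X,\mu)$.

\begin{lemma} \label{ergodic}
The map $\om$ preserves $\mu$. In particular,
\begin{equation} \label{eq-scale}
\|U_{Q^nx}f-f\|^2=\int_X\bigl|f(\om^n(\Sk-x))-f(\om^n\Sk)\bigr|^2\,d\mu(\Sk).
\end{equation}
If $\mu(V)>0$, then almost every $\Sk$ satisfies $\om^k\Sk\in V$ for some $k\ge0$.
\end{lemma}

\noindent{\sc Proof.}
The image of $\mu$ under $\om$ is translation invariant, so it equals $\mu$. For the last claim we use Mautner's argument \cite{Mau}. The set $Z=\bigcup_{k\ge0}\om^{-k}V$ contains $\om^{-1}Z$, which has the same measure. So its indicator function $h$ satisfies $h\circ\om=h$ almost everywhere. By \eqref{eq-scale},
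\[
\|U_th-h\|=\|U_{Q^{-n}t}h-h\|\longrightarrow0\qquad(n\to\infty)
\]
for each $t\in\R^d$. Thus $h$ is constant and $\mu(Z)=1$. \qed

\medskip

The next lemma is in substance contained in \cite[Th.\,4.3]{Sol1} and \cite{Sol3}. Expansions like those of Step 3 appear in \cite{Prag,LS}.

\begin{lemma} \label{rigidity}
If $\Lb$ has pure point dynamical spectrum, then $\e_n(f)\to0$ for every $f\in L^2(X,\mu)$.
\end{lemma}

\noindent{\sc Proof.}
It suffices to treat an eigenfunction, say $U_xf=e^{2\pi\mathrm{i}\,\alpha\cdot x}f$ with $|f|=1$. Put $\theta(x)=\|U_xf-f\|=|e^{2\pi\mathrm{i}\,\alpha\cdot x}-1|$.

\smallskip
{\em Step 1: $\theta(Q^nz)\to0$ for each $z\in\Xi$.}
Choose tiles $T,T+z\in\Tk$ and let $V=X(\{T,T+z\},T^\circ)$. For $\Sk\in V$, the tilings $\Sk$ and $\Sk-z$ share a tile with $0$ in its interior. Since $\om$ preserves $\mu$, every $g\in C(X)$ satisfies
\begin{align*}
\theta(Q^nz)\,\mu(V)^{1/2}&=\|1_V\cdot((U_{Q^nz}f-f)\circ\om^n)\|\\
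&\le2\|f-g\|+\|1_V\cdot((U_{Q^nz}g-g)\circ\om^n)\| .
\end{align*}
The last term tends to $0$ by Lemma~\ref{local}(b) and bounded convergence, and $\|f-g\|$ can be made arbitrarily small.

\smallskip
{\em Step 2: $\sum_n\theta(Q^nz)<\infty$ for each $z\in\Xi$.}
Any two points of $\Lam_i$ are joined by a chain in $\Lam_i$ whose steps are shorter than a fixed constant. By FLC the group generated by $\Xi$ is therefore finitely generated. As $Q$ maps this free Abelian group into itself, $p(Q)z=0$ for a monic integer polynomial $p(t)=\sum_lp_lt^l$.

By Step 1, $\alpha\cdot Q^nz\in\Z+\delta_n$ with $\delta_n\to0$. The numbers $\sum_lp_l\delta_{n+l}$ are integers tending to $0$, so they vanish for large $n$. A sequence that tends to $0$ and eventually satisfies a linear recurrence with constant coefficients tends to $0$ exponentially. It remains to note that $\theta(Q^nz)\le2\pi|\delta_n|$.

\smallskip
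{\em Step 3: uniformity in $z$.}
Fix points $a_i\in\Lam_i$ and put
\[
Y=\bigcup_i(\Lam_i-a_i),\qquad D=\bigcup_{i,j}(Qa_j+\Dk_{ij}-a_i).
\]
Both sets lie in $\Xi$, the set $D$ is finite, $\Xi\subset Y-Y$, and $Y\subset QY+D$ by \eqref{eq-sub}. So for every $N$, each $y\in Y$ can be written as
\[
y=u_0+Qu_1+\dots+Q^{N-1}u_{N-1}+Q^Ny_N,\qquad u_k\in D,\quad y_N\in Y .
\]
Here $|y_N|\le|Q^{-N}y|+R$, where $R=\max_{u\in D}|u|\cdot\sum_{k\ge1}\|Q^{-k}\|$. For large $N$, all of $u_0,\dots,u_{N-1},y_N$ thus lie in the finite set $F=D\cup(\Xi\cap B_{R+1})$. By subadditivity and Step 2,
\[
\e_n(f)\le2\sum_{u\in F}\sum_{k\ge n}\theta(Q^ku)\longrightarrow0 .
\]
\qed

\medskip

We apply this lemma to a single function, which records the colour and position of a tile at the origin. Let
\[
\varphi(\Sk)=\text{the lexicographically least $(i,x)\in\R\times\R^d$ with $x+T_i\in[\Sk]$}.
\]
This is a bounded Borel function, and it depends only on $[\Sk]$. We extend the $L^2$-norm and $\e_n$ to vector-valued functions in the obvious way.

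\begin{lemma} \label{meyer}
If $\e_n(\varphi)\to0$, then $\Xi+\Xi$ is uniformly discrete.
\end{lemma}

\noindent{\sc Proof.}
Take a tile $T\in\Tk$ and a ball $B_{2r}(t_0)\subset T$. For $\Sk\in X(\{T\},B_r(t_0))$ and $|v|\le r$ we have $\varphi(\Sk-v)=\varphi(\Sk)-(0,v)$. So there is $c>0$ with
\[
\|U_v\varphi-\varphi\|\ge c|v|\qquad\text{for }|v|\le r .
\]
Let $q=\|Q\|$ and choose $N$ with $4\e_N(\varphi)<cr/q$. Let $w\ne0$ be a sum of four elements of $\Xi$. For $n\ge N$ we have $\|U_{Q^nw}\varphi-\varphi\|\le4\e_N(\varphi)$, and therefore
\[
|Q^nw|\notin[r/q,\,r].
\]
The sequence $|Q^nw|$ tends to infinity and grows by a factor of at most $q$ at each step, so it cannot jump over this interval. Hence $|Q^Nw|>r$, and $|w|>r/q^N$. As $\Xi=-\Xi$, this applies to the difference of any two distinct points of $\Xi+\Xi$. \qed

\begin{prop} \label{pp-to-ac}
If $\Lb$ has pure point dynamical spectrum, then it admits an algebraic coincidence.
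\end{prop}

\noindent{\sc Proof.}
By Lemmas \ref{rigidity} and \ref{meyer}, $\e_n(\varphi)\to0$, and there is $\eta\in(0,1]$ such that the non-zero elements of $\Xi+\Xi$ have length at least $\eta$.

Let $\Sk\in X$ and $z\in\Xi$. If $\varphi(\Sk-z)$ and $\varphi(\Sk)$ have the same colour, their positions differ by an element of $\Xi+\Xi$. So in all cases the two values are either equal or at least $\eta$ apart. By \eqref{eq-scale} and Chebyshev's inequality,
\begin{equation} \label{eq-cheb}
\mu\{\Sk:\varphi(\om^n(\Sk-z))\ne\varphi(\om^n\Sk)\}\le\eta^{-2}\e_n(\varphi)^2\qquad(z\in\Xi).
\end{equation}

Fix $a_j\in\Lam_j$. The tiles of colour $j$ in all the tilings $\Tk-z$, $z\in\Xi$, have their positions in the uniformly discrete set $a_j+\Xi+\Xi$. So only finitely many of these tiles meet $B_1$. Hence there are $z_1,\dots,z_K\in\Xi$ such that each $\Tk-z$, $z\in\Xi$, has the same tiles meeting $B_1$ as some $\Tk-z_k$.

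Let $P$ be the patch of tiles of $\Tk$ that meet $\bigcup_kB_1(z_k)$. Choose $n\ge1$ with $K\eta^{-2}\e_n(\varphi)^2<\mu(X(P,B_1))$. By \eqref{eq-cheb} there are $\Sk\in X$ and $t\in B_1$ with $P-t\subset\Sk$ and
\[
\varphi(\om^n(\Sk-z_k))=\varphi(\om^n\Sk)=:(i,x)\qquad\text{for all }k\le K .
\]
For any $z\in\Xi$ there is $k$ with $[\Tk-t-z]=[\Tk-t-z_k]\subset\Sk-z_k$. Lemma~\ref{local}(a) now gives
\[
\varphi(\Tk-Q^nt-Q^nz)=\varphi(\om^n(\Sk-z_k))=(i,x).
\]
Thus $\xi=x+Q^nt$ satisfies $\xi+Q^nz\in\Lam_i$ for every $z\in\Xi$, including $z=0$. \qed

\begin{prop} \label{ac-to-pp}
If $\Lb$ admits an algebraic coincidence, then it has pure point dynamical spectrum.
\end{prop}

\noindent{\sc Proof.}
Let $\xi+Q^M\Xi\subset\Lam_i$, and put $N=2M$ and $T=\xi+T_i$. By \eqref{eq-sum},
\begin{equation} \label{eq-stable}
T+Q^Nw\in\Tk\qquad\text{for all }w\in\Xi+\Xi .
\end{equation}
Let $V=X(\{T\},Q^{-N}T^\circ)$. We claim that for $\Sk\in V$ the tilings $\om^N(\Sk-z)$, $z\in\Xi$, all contain one and the same tile with $0$ in its interior.

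Indeed, let $T-t\in\Sk$ with $Q^Nt\in T^\circ$, and let $z\in\Xi$. Choose $t'$ such that $\Tk-t'$ contains $T-t$ and the tiles of $\Sk$ that contain $z$. Then $t'-t\in\Xi$, so \eqref{eq-stable} with $w=t'-t+z$ shows that
\[
T-Q^Nt\in\Tk-Q^N(t'+z)=\om^N(\Tk-t'-z).
\]
This tile has $0$ in its interior and does not depend on $z$. By Lemma~\ref{local}(a) it belongs to $\om^N(\Sk-z)$, which proves the claim.

By Lemma~\ref{ergodic}, almost every $\Sk$ has $\om^k\Sk\in V$ for some $k$. Since $Q^k\Xi\subset\Xi$, the claim applies to the tilings $\om^{N+k}(\Sk-z)=\om^N(\om^k\Sk-Q^kz)$. So for $g\in C(X)$, Lemma~\ref{local}(b) gives
\[
\sup_{z\in\Xi}|g(\om^n(\Sk-z))-g(\om^n\Sk)|\longrightarrow0\qquad\text{for almost every }\Sk .
\]
By \eqref{eq-scale} and bounded convergence, $\e_n(g)\to0$. By density the same holds on all of $L^2(X,\mu)$.

Suppose that some $f$ with $\|f\|=1$ is orthogonal to all eigenfunctions. Its spectral measure has no atoms, so by Wiener's lemma the mean of $|\langle U_xf,f\rangle|^2$ over $x\in B_R$ tends to $0$ as $R\to\infty$. But for large $n$ and small $\delta>0$ we have $\|U_xf-f\|<1/2$, and hence $|\langle U_xf,f\rangle|>1/2$, for all $x\in Q^n\Xi+B_\delta$. This set has positive lower density because $Q^n\Xi$ is relatively dense, a contradiction. \qed

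\section{Algebraic coincidence to inter model sets} \label{sec-model}

\noindent
Throughout this section $\Lb$ admits an algebraic coincidence.

\subsection{Construction of a CPS}

Let $L$ be the group generated by $\bigcup_i\Lam_i$. The sets $Q^n\Xi\subset L$, $n\ge0$, are symmetric and decreasing. Their intersection is $\{0\}$, because $0$ is isolated in $\Xi$. By \eqref{eq-sum}, $Q^{n+M}\Xi+Q^{n+M}\Xi\subset Q^n\Xi$. So they are a neighbourhood base at $0$ for a Hausdorff group topology on $L$. This is the $Q$-topology of \cite{Lee}, except that we do not divide out the periods of $\Lb$.

Let $H$ be the completion of $L$ and $\psi:L\to H$ the embedding. Then $H$ is an Abelian topological group, $\psi$ is a homeomorphism onto a dense subgroup, and the sets $\overline{\psi(Q^n\Xi)}$ are a neighbourhood base at $0$ in $H$ \cite[Ch.\,III, \S3]{Bour}. Put
\[
W_i=\overline{\psi(\Lam_i)} .
\]
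The verification of the lattice property below follows \cite{BM}.

\begin{lemma} \label{cps}
The sets $W_i$ are compact, and $H$, $L$, $\psi$ form a CPS.
\end{lemma}

\noindent{\sc Proof.}
By \eqref{eq-sub}, for every $n$ the set $\Lam_i$ is covered by finitely many sets $x+Q^n\Xi$ with $x\in\Lam_i$. So it is totally bounded, and $W_i$ is compact. The neighbourhood $K=\overline{\psi(\Xi)}$ of $0$ lies in $\bigcup_i(W_i-W_i)$. It is therefore compact, and $H$ is locally compact.

Choose an open set $O\ni0$ in $H$ with $\psi^{-1}(O)\subset\Xi$. For small $\delta$ the set $B_\delta\times O$ meets $\widetilde L$ only in $0$, so $\widetilde L$ is discrete. Next choose $R$ with $\Xi+B_R=\R^d$. Given $(v,h)\in\R^d\times H$, take $x\in L$ with $h-\psi(x)\in K$, and then $z\in\Xi$ with $v-x-z\in B_R$. Then $(v,h)\in(x+z,\psi(x+z))+B_R\times(K-K)$. So $\widetilde L$ is cocompact. \qed

\subsection{Inter model sets}

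Let $I_j$ be the interior of $\Lam_j$ in $L$. It consists of the points $y$ such that $y+Q^l\Xi\subset\Lam_j$ for some $l$.

\begin{lemma} \label{dense}
For every $j$, the set $I_j$ is dense in $\Lam_j$.
\end{lemma}

\noindent{\sc Proof.}
It is immediate from \eqref{eq-sub} that $Q^nI_k+\Dk^n_{jk}\subset I_j$. Algebraic coincidence says that one $I_k$ is non-empty, so by primitivity all of them are. Given $y\in\Lam_j$ and $n\ge1$, write $y=Q^nx+u$ with $x\in\Lam_k$ and $u\in\Dk^n_{jk}$, and take $x'\in I_k$. Then $Q^nx'+u$ lies in $I_j$ and in $y+Q^n\Xi$. \qed

\begin{theorem} \label{ac-to-model}
For every $i$ we have $W_i=\overline{W_i^\circ}\ne\emptyset$ and $\Lam(W_i^\circ)\subset\Lam_i\subset\Lam(W_i)$. Hence $\Lb$ is an inter model multi-colour set.
\end{theorem}

\noindent{\sc Proof.}
If $y+Q^l\Xi\subset\Lam_i$, then $\psi(y)+\overline{\psi(Q^l\Xi)}\subset W_i$. So $\psi(I_i)\subset W_i^\circ$, and $W_i=\overline{W_i^\circ}$ by Lemma~\ref{dense}. The inclusion $\Lam_i\subset\Lam(W_i)$ is trivial.

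The set $G=\Lam(W_i^\circ)$ is open in $L$ and lies in the closure of $\Lam_i$. Let $x\in G$, and choose a tile $y+T_j\in\Tk$ whose interior meets the interior of $x+T_i$. The open set $G-x+y$ contains $y\in\Lam_j$, so it meets $I_j$ by Lemma~\ref{dense}. Thus $G\cap(I_j+x-y)$ is a non-empty open subset of $G$, and it contains a point $x+w$ of $\Lam_i$.

Now $x+w\in\Lam_i$ and $y+w\in\Lam_j$. So $x+w+T_i$ and $y+w+T_j$ are tiles of $\Tk$ whose interiors meet, and they must coincide. Therefore $i=j$ and $x=y\in\Lam_i$. \qed

\section{Inter model sets to algebraic coincidence} \label{sec-converse}

\noindent
The following is a one-colour form of the argument in \cite[Lemma\,5.1 and Th.\,5.2]{Lee}.

\begin{theorem} \label{model-to-ac}
If some $\Lam_i$ is an inter model set, for any CPS, then $\Lb$ admits an algebraic coincidence.
\end{theorem}

\noindent{\sc Proof.}
Write $\Lam_i=s+Y$ with $\Lam(W^\circ)\subset Y\subset\Lam(W)$, and fix $y\in\Lam(W^\circ)$. For non-empty finite $F\subset Y$, consider the compact set
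\[
C_F=\{h\in H:\psi(F)+h\subset W\}.
\]
Since $\psi(Y)$ is dense in $W$, the intersection of all the $C_F$ is $C=\{h:W+h\subset W\}$. For $h\in C$ the open set $W^\circ\setminus(W+h)$ has Haar measure zero. So it is empty, and $W+h=W$. It follows that $\psi(y)+C-C\subset W^\circ$. The compact sets $C_F\times C_F$ decrease as $F$ grows and $W^\circ$ is open, so for some $F$ we already have
\begin{equation} \label{eq-compact}
\psi(y)+C_F-C_F\subset W^\circ .
\end{equation}

By legality and primitivity there are $M\ge1$ and vectors $t_j$ with $s+F+t_j\subset\Dk^M_{ij}$ for every $j\le m$. For $x\in\Lam_j$, \eqref{eq-sub} gives $F+t_j+Q^Mx\subset Y$. Hence $t_j+Q^Mx$ lies in $L$, and its image under $\psi$ lies in $C_F$. By \eqref{eq-compact},
\[
y+Q^M(x-x')\in\Lam(W^\circ)\subset Y\qquad\text{for all }j\le m\text{ and }x,x'\in\Lam_j .
\]
That is, $(s+y)+Q^M\Xi\subset\Lam_i$. \qed

\medskip

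We have now proved Lee's theorem.

\begin{theorem} \label{main-theorem}
For a primitive substitution Delone multi-colour set $\Lb$ in $\R^d$ which has FLC and all of whose clusters are legal, these three conditions are equivalent:
\begin{itemize}
\item[(1)] $\Lb$ has pure point dynamical spectrum;
\item[(2)] $\Lb$ admits an algebraic coincidence;
\item[(3)] $\Lb$ is an inter model multi-colour set.
\end{itemize}
\end{theorem}

\noindent{\sc Proof.}
Prop.\,\ref{pp-to-ac} and Prop.\,\ref{ac-to-pp} give $(1)\Leftrightarrow(2)$. Th.\,\ref{ac-to-model} and Th.\,\ref{model-to-ac} give $(2)\Leftrightarrow(3)$. \qed

\section{Further study}

\noindent
Like the original theorem, Th.\,\ref{main-theorem} makes no statement about the measure of the boundaries $\partial W_i$. Results on regular windows are obtained in \cite{LMS,ABKL,LAL,Lee2} under additional hypotheses. It would be useful to have an equally short treatment of regularity for the scheme of Sec.\,\ref{sec-model}.

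Lee asks in \cite{Lee} whether legality can be weakened to repetitivity. In our argument legality enters in two places only, namely Th.\,\ref{background} and the choice of $M$ in Th.\,\ref{model-to-ac}. These are the steps that an extension along the present lines would have to replace.

\end{document}
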